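\documentclass[aps,pra,twocolumn]{revtex4}

\usepackage{amsmath}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}
\title{Faster asymptotically perfect quantum state transfer with two impurities, across uniform chains and arbitrary networks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A useful quantum wire should be fast and accurate while requiring little engineering. Chen, Mereau, and Feder gave analytical and numerical evidence that two static impurities allow a uniform chain of $N$ spins to transfer a qubit with error $O(1/N)$ in time $O(N^{3/2})$. In this work we prove that two impurities, each with one anisotropic bond and a static field, achieve this error in time $O(N^{7/6})$. Any larger error $\epsilon$ is reached in time $O(N\epsilon^{-1/6})$, compared with $O(N\epsilon^{-1/2})$ for resonant weak coupling. We then show that such impurities are nearly optimal on every network with real couplings. If any time-dependent single-excitation protocol acting at two sites has error $\epsilon$ in time $T$, then two static impurities at those sites have error at most $15\epsilon$ in time $4T/\epsilon$. No symmetry or spectral gap is required. On a uniform $d$-dimensional lattice of side $L$, two impurities give corner-to-corner transfer at fixed error in time $O(L)$ for $d=2$ and $O(L^d)$ for $d\geq3$. For $d\geq 3$, linear time is impossible even with time-dependent control of the corners.
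\end{abstract}
\maketitle

\section{Introduction}
\label{sec:intro}

The parts of a quantum processor must be able to exchange quantum states. A network of permanently coupled spins can perform this task through its own dynamics~\cite{Bose}. Transfer along a chain can be made perfect by engineering every coupling~\cite{Christandl}, whereas a uniform chain approaches unit fidelity only for special lengths~\cite{Godsil}. It is therefore natural to ask how much can be gained from a fixed number of static modifications.

Adjusting one or two bonds at each end of a chain of length $N$ gives ballistic transfer, with an error that remains finite as $N\to\infty$~\cite{Banchi,Apollaro}. An arbitrarily small error $\epsilon$ is obtained by coupling the sender and receiver weakly to one resonant mode, in a time of order $N\epsilon^{-1/2}$~\cite{Wojcik1,Yao}. Chen, Mereau, and Feder~\cite{Chen} instead attached two impurities to an otherwise unmodified chain. Their approximate analysis and numerics give $\epsilon\propto N^{-1}$ at $t\propto N^{3/2}$, which lies on the same curve. Lippner and Shi~\cite{Lippner} recently simplified that construction, using fields on sites $2$ and $N-1$ (see also Ref.~\cite{Lorenzo}), and proved the bound $t=O(N/\epsilon)$. To our knowledge, $N\epsilon^{-1/2}$ is the best trade-off reported for two impurities.

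Less is known beyond the chain. Kay and Tamon~\cite{Kay} made the weak-coupling method rigorous on general graphs. Their bounds involve the condition number of the graph and the approximate cospectrality of the contact sites, which for disordered chains they enforce with a field on one contact. These bounds do not say how the time compares with the best possible. Yuan \emph{et al.}~\cite{Yuan} showed that static free-particle Hamiltonians with power-law couplings can match the speed of time-dependent ones, by designing the couplings throughout the system. For uniform square lattices, Ref.~\cite{Chen} observed that the Cartesian product construction needs a number of impurities proportional to the side length, and left a more economical scheme to future work.

In this work we keep exactly two impurities and leave the host network untouched. Each impurity is attached by a single XXZ bond and sits in a static field. On the uniform chain this gives $t=O(N\epsilon^{-1/6})$ for all $\epsilon$ down to order $1/N$, so the exponent $3/2$ of Ref.~\cite{Chen} falls to $7/6$. On an arbitrary network the same two impurities match any time-dependent control of their contact sites, up to a constant factor in the error and a factor in the time that does not depend on the network. This comparison also answers the question about lattices: two impurities suffice in every dimension, and linear time between the corners is attainable exactly when $d\leq2$.

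Section~\ref{sec:IST} defines static and controlled transfer, and Sec.~\ref{sec:model} gives the model and states the results. The proofs for the chain and for general networks are in Sec.~\ref{sec:analytics}, and those for lattices are in Sec.~\ref{sec:lattices}. Section~\ref{sec:conclusions} discusses limitations and open questions.

\section{Imperfect Quantum State Transfer}
\label{sec:IST}

We set $\hbar=1$. All Hamiltonians below conserve the number of excitations, and the network starts with none. A qubit is then sent from spin $A$ to spin $B$, up to a known phase, to the extent that
\begin{equation}
F(t)=|\langle B|e^{-iHt}|A\rangle|^2
\end{equation}
is close to unity. Here $|i\rangle$ is the state with one excitation on spin $i$. We call $1-F$ the error.

Suppose that $H$ is real and commutes with a reflection exchanging $A$ and $B$. Take a real orthonormal eigenbasis with energies $E$, parities $P=\pm1$, and weights $p=\langle A|\psi\rangle^2$. The transfer amplitude is $\sum pPe^{-iEt}$. For any reference energy $E_0$ and sign $P_0$, define the phase mismatch
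\begin{equation}
\delta=\left|PP_0e^{-i(E-E_0)t}-1\right|.
\end{equation}
Taking a real part gives $\sqrt F\geq1-\frac12\sum p\delta^2$, and hence
\begin{equation}
1-F(t)\leq\sum p\,\delta^2.
\label{eq:mismatch}
\end{equation}
An eigenvector is thus harmless if either its weight or its mismatch is small.

As a benchmark for static schemes, consider a host network with Hamiltonian $H_0$ and two distinct contact sites $a$ and $b$. The sender and receiver own additional sites, spanning spaces $\mathcal A$ and $\mathcal B$ of any finite dimension. A \emph{controlled protocol} evolves one excitation under
\begin{equation}
H_0+W_a(\tau)+W_b(\tau),\qquad 0\leq\tau\leq T,
\end{equation}
where $W_a$ acts on $\mathcal A\oplus\mathbb C|a\rangle$ and $W_b$ acts on $\mathcal B\oplus\mathbb C|b\rangle$. The controls are Hermitian, bounded, and piecewise continuous, with no limit imposed on their strength. The excitation starts in $\mathcal A$, and the fidelity $F_c$ is the probability of finding it in $\mathcal B$ at time $T$. This class includes shaped pulses, memories, and static structures of any size attached at the two contacts.

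\section{Model and behavior}
\label{sec:model}

The host is a finite XX network, possibly with local fields, whose single-excitation Hamiltonian $H_0$ is an arbitrary real symmetric matrix. Impurity $A$ is attached to site $a$ by
\begin{align}
&\frac{w_a}{2}(X_aX_A+Y_aY_A)+\frac V2(1-Z_aZ_A)\nonumber\\
&\qquad+\frac{h_a-V}{2}(1-Z_A),
\end{align}
and impurity $B$ is attached to $b$ in the same way, with the same $V$. For one excitation,
\begin{align}
H={}&H_0+V\big(|a\rangle\langle a|+|b\rangle\langle b|\big)\nonumber\\
&+h_a|A\rangle\langle A|+h_b|B\rangle\langle B|\nonumber\\
&+\big(w_a|a\rangle\langle A|+w_b|b\rangle\langle B|+\text{H.c.}\big).
\label{eq:H}
\end{align}
The Ising coupling $V$ could equally be replaced by a static field on the contact sites. The qubit is sent from $A$ to $B$.

Consider first the uniform chain of $N$ sites with unit couplings, and take $a=2$ and $b=N-1$. The impurities are then as far apart as the chain endpoints. Put $\ell=N-3$.

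\begin{theorem}
\label{thm:chain}
There are absolute constants $C$ and $m_0$ with the following property. For every odd integer $m$ with $m_0\leq m\leq\ell^{1/6}$, the parameters in Eq.~(\ref{eq:params}) give
\begin{equation}
1-F(t)\leq\frac{C}{m^6}\quad\text{at}\quad t=\frac{m\ell}{2}\left[1+O(m^{-2})\right].
\end{equation}
\end{theorem}

Taking the smallest odd $m\geq\max\{m_0,(C/\epsilon)^{1/6}\}$ gives error at most $\epsilon$ in time $O(N\epsilon^{-1/6})$ whenever $C'/N\leq\epsilon<1$, for a constant $C'$. In particular, error $O(1/N)$ is reached in time $O(N^{7/6})$.

The mechanism is as follows. A large $|V|$ turns site 2 into a barrier~\cite{Lorenzo,Lippner}, through which site 1 couples weakly to both $A$ and the bulk. As in Ref.~\cite{Chen}, this localized level is tuned into resonance with an extended state. Impurity $A$, site 1, the extended state, site $N$, and impurity $B$ then imitate a five-site perfect-transfer chain~\cite{Christandl}. Boundary quintuplets have been studied before in chains with several weak bonds~\cite{Lorenz}. The weight of $|A\rangle$ outside the quintuplet is $O(m^{-4})$. We gain a further factor $m^{-2}$ by making $t$ close to an odd multiple of the transit time $\ell/2$, so that the nearest off-resonant modes also arrive in phase.

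The second result applies to every host.

\begin{theorem}
\label{thm:network}
Suppose that a controlled protocol for $(H_0,a,b)$ has fidelity $F_c>0$ at time $T$. For every $t>0$ there are real parameters in Eq.~(\ref{eq:H}) such that
\begin{equation}
1-F(t)\leq16\sinh\left(\frac{\pi T}{2t}+\frac12\ln\frac1{F_c}\right).
\label{eq:network}
\end{equation}
\end{theorem}

Let $T_c(\epsilon)$ and $T_s(\epsilon)$ be the infima of the times needed for error at most $\epsilon$ with controlled protocols and with two static impurities, respectively. Static impurities are a special controlled protocol. Setting $t=4T/\epsilon$ in Eq.~(\ref{eq:network}) therefore gives, for $\epsilon<1/15$,
\begin{equation}
T_c(15\epsilon)\leq T_s(15\epsilon)\leq\frac4\epsilon\,T_c(\epsilon).
\label{eq:sandwich}
\end{equation}
The constants do not depend on the size, geometry, or disorder of the host.

Finally, let the host be the lattice $\{1,\dots,L\}^d$ with unit nearest-neighbor couplings, and let $a$ and $b$ be opposite corners.

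\begin{theorem}
\label{thm:lattice}
For each $d\geq2$ there are constants $C_d,c_d>0$ such that the following holds for all sufficiently large $L$. For every $t>0$, two static impurities can be chosen so that
\begin{equation}
1-F(t)\leq
\begin{cases}
34(L+1)/t, & d=2,\\
C_dL^d/t, & d\geq3.
\end{cases}
\end{equation}
Every controlled protocol with $F_c\geq1/2$ requires
\begin{equation}
T\geq c_dL^{2-2/d}.
\label{eq:lower}
\end{equation}
\end{theorem}

\section{Analytical treatment}
\label{sec:analytics}

We write $f\lesssim g$ for $f=O(g)$, and $f\asymp g$ when both $f\lesssim g$ and $g\lesssim f$. The implied constants in this section are absolute.

\subsection{The uniform chain}

The interior sites $3,\dots,N-2$ form a chain with eigenvalues $2\cos(\pi n/\ell)$, $1\leq n<\ell$. Let $E_0=2\cos\theta_0$, with $\theta_0=\pi n_0/\ell$, be one nearest to $\sqrt3\pi/(m\sqrt\ell)$. Define $\alpha$, $\sigma\in(0,\pi/2)$, and $\beta$ successively by
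\begin{gather}
\alpha=\frac{2+4E_0^{-2}}{\ell},\qquad \sigma\tan\sigma=\frac1{3\alpha},\nonumber\\
\beta=\alpha\sigma^2+\sigma\tan\sigma.
\label{eq:abs}
\end{gather}
The two impurities are identical, with $w_a=w_b=w$ and $h_a=h_b=h$, where
\begin{gather}
h=E_0,\qquad V=\frac{E_0}{2}-\frac1{E_0},\nonumber\\
w^2=\frac{4\beta\sin^2\theta_0}{\ell},\qquad t=\frac{\pi\ell}{4\sigma\sin\theta_0}.
\label{eq:params}
\end{gather}
The level spacing is at most $2\pi/\ell$, and $\sqrt\ell\geq m^3$. Hence, up to factors $1+O(m^{-2})$,
\begin{equation}
E_0\simeq\frac{\sqrt3\pi}{m\sqrt\ell},\quad
\alpha\simeq\frac{4m^2}{3\pi^2},\quad
\sigma\simeq\frac{\pi}{2m},\quad
\beta\simeq\frac13.
\label{eq:sizes}
\end{equation}
Thus $w^2\asymp1/\ell$, and $t$ is as stated in Theorem~\ref{thm:chain}. We apply Eq.~(\ref{eq:mismatch}) with $P_0=(-1)^{n_0+1}$ and write $x=E-E_0$. Eigenvectors with $p=0$ are ignored, and $m_0$ is taken sufficiently large.

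The second moment is $\sum px^2=\langle A|(H-E_0)^2|A\rangle=w^2$. Since $\delta\leq2$, the eigenvectors with $|x|>1/2$ contribute at most $16w^2=O(1/\ell)$ to the error.

For $|x|\leq1/2$, write $E=2\cos\theta$ with $\pi/3<\theta<2\pi/3$, and set $s=\ell(\theta_0-\theta)/2$. Then $|x|\asymp|s|/\ell$, and
\begin{align}
x&=\frac{4s\sin\theta_0}{\ell}\left[1+O(|s|/\ell)\right],\nonumber\\
xt&=\frac{\pi s}{\sigma}\left[1+O(|s|/\ell)\right].
\label{eq:xt}
\end{align}
The eigenvalue equations on the interior sites give $\psi_{2+j}=c\sin(j\theta+\varphi)$ for $0\leq j\leq\ell$, and normalization gives $c^2\lesssim1/\ell$. The remaining equations at the left end are
\begin{gather}
E\psi_1=\psi_2,\qquad x\psi_A=w\psi_2,\nonumber\\
(E-V)\psi_2=\psi_1+\psi_3+w\psi_A.
\label{eq:left}
\end{gather}
If $c$ vanished, these would force $\psi_A=0$, because $E$ and $x$ cannot both be zero. So $c\neq0$, and reflection symmetry requires $\ell\theta+2\varphi=n\pi$ for an integer $n$, with $P=(-1)^{n+1}$. Equivalently,
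\begin{equation}
PP_0=e^{2i(s-\varphi)}.
\label{eq:quant}
\end{equation}

If $x=0$, then $\psi_2=0$, so $\sin\varphi=0$, $P=P_0$, and $\delta=0$. Otherwise $\psi_2\neq0$ and $E\neq0$. Eliminating $\psi_1$ and $\psi_A$ from Eq.~(\ref{eq:left}) then gives the exact matching condition
\begin{equation}
\sin\theta\cot\varphi=Q\equiv x\left(\frac12+\frac1{EE_0}\right)-\frac{w^2}{x}.
\label{eq:match}
\end{equation}

Consider first the resonant levels, $0<|s|\leq1/2$. Here $|x|/E_0\lesssim m|s|/\sqrt\ell\leq m^{-2}$, and Eq.~(\ref{eq:match}) becomes
\begin{equation}
s\cot\varphi=\alpha s^2\left[1+O\!\left(\frac{m|s|}{\sqrt\ell}\right)\right]-\beta+O(1/\ell).
\end{equation}
By Eq.~(\ref{eq:quant}), the left side is $s\cot s$ if $P=P_0$ and $-s\tan s$ if $P=-P_0$. It is bounded in both cases, so $\alpha s^2\lesssim1$ and $|s|\lesssim1/m$. It follows that $f_\pm(s)=O(\ell^{-1/2})$ when $P=\pm P_0$, where
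\begin{align}
f_+(s)&=\alpha s^2-s\cot s-\beta,\nonumber\\
f_-(s)&=\alpha s^2+s\tan s-\beta.
\end{align}
Equation~(\ref{eq:abs}) and the identity $2\cot2\sigma=\cot\sigma-\tan\sigma$ give $f_+(2\sigma)=f_-(\sigma)=0$. Both $-s\cot s$ and $s\tan s$ increase with $|s|$ in this range. Therefore $|f_\pm(s)|\geq\alpha|s^2-r^2\sigma^2|$, with $r=2$ for the upper sign and $r=1$ for the lower. Since $\alpha\sigma^2\asymp1$,
\begin{equation}
|s|/\sigma=r+O(\ell^{-1/2}),\qquad PP_0=(-1)^r.
\end{equation}
Equation~(\ref{eq:xt}) now gives $\delta=O(\ell^{-1/2})$. These levels contribute $O(1/\ell)$ in total.

There remain the levels with $|s|>1/2$ and $|x|\leq1/2$. Because $|EE_0|\leq E_0(E_0+|x|)\leq1$,
\begin{equation}
|xQ|\geq\frac{x^2}{2E_0(E_0+|x|)}-w^2.
\end{equation}
The first term increases with $|x|$, and it is already of order $m^2/\ell$ at $|x|\asymp1/\ell$. It therefore exceeds $2w^2$, so that
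\begin{equation}
|\sin\varphi|\leq\frac1{|Q|}\leq\frac{4E_0^2}{|x|}+4E_0
\lesssim\frac1{m^2|s|}+\frac1{m\sqrt\ell}.
\label{eq:phi}
\end{equation}
The weight of such a level is then
\begin{equation}
p=\frac{w^2c^2\sin^2\varphi}{x^2}\lesssim\frac1{m^4s^4}+\frac1{m^2\ell s^2}.
\end{equation}
Since $m$ is odd, Eq.~(\ref{eq:quant}) gives $PP_0=(PP_0)^m=e^{2im(s-\varphi)}$. Equations~(\ref{eq:sizes}), (\ref{eq:xt}), and (\ref{eq:phi}) then yield
\begin{align}
\delta&\leq|2ms-xt|+2m|\sin\varphi|\nonumber\\
&\lesssim\frac{|s|}{m}+\frac{ms^2}{\ell}+\frac1{m|s|}+\frac1{\sqrt\ell}.
\end{align}
This is $O(|s|/m)$ for $1/2<|s|\leq m$. As $\delta\leq2$ always, we have $\delta\lesssim\min\{1,|s|/m\}$, and
\begin{equation}
p\,\delta^2\lesssim\left(\frac1{m^6}+\frac1{m^2\ell}\right)\frac1{s^2}.
\end{equation}
Deleting six sites from $H$ leaves the interior chain, whose levels have $s\in(\pi/2)\mathbb Z$. By Cauchy interlacing, each unit interval of $s$ contains $O(1)$ eigenvalues of $H$. The sum of $s^{-2}$ over the levels with $|s|>1/2$ is therefore bounded.

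The three contributions add up to $O(m^{-6}+\ell^{-1})=O(m^{-6})$. This proves Theorem~\ref{thm:chain}.

\subsection{A limit on controlled transfer}

Now let the host be arbitrary. For $z=E+i\eta$ with $\eta>0$, define the symmetric $2\times2$ matrices
\begin{equation}
G_{\mu\nu}=\langle\mu|(H_0-z)^{-1}|\nu\rangle,\qquad\Gamma=\im G,
\end{equation}
with $\mu,\nu\in\{a,b\}$. The matrix $\Gamma$ is a principal submatrix of $\eta[(H_0-E)^2+\eta^2]^{-1}$, so it is positive definite. Set
\begin{equation}
K(z)=\frac{|G_{ab}|}{\sqrt{\det\Gamma}}.
\end{equation}
This quantity is borrowed from circuit theory. With an impedance matrix in place of $-iG$, it is the extended $kQ$ product, which fixes the maximum efficiency of a reciprocal two-port~\cite{Ohira}. We show that at complex energy it governs both controlled and static state transfer.

\begin{lemma}
\label{lem:nec}
If a controlled protocol has fidelity $F_c>0$ at time $T$, then for every $\eta>0$ there is a real $E$ with
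\begin{equation}
\frac1{K(E+i\eta)}\leq\sinh\left(\eta T+\frac12\ln\frac1{F_c}\right).
\end{equation}
\end{lemma}

\emph{Proof.} Switch the controls off after time $T$. Let $\Psi$ be the full state, $\psi$ its host component, and $f_\mu=\langle\mu|W_\mu|\Psi\rangle$. Then
\begin{equation}
i\dot\psi=H_0\psi+f_a|a\rangle+f_b|b\rangle,\qquad\psi(0)=0.
\end{equation}
Let $n_a$ and $n_b$ be the populations of $\mathcal A$ and $\mathcal B$. Hermiticity of $W_\mu$ gives $\dot n_\mu=-2\im(\psi_\mu^*f_\mu)$.

Under the transform $\hat f(E)=\int_0^\infty e^{iz\tau}f(\tau)\,d\tau$, the equation of motion gives $\hat\psi_\mu=-(G\hat f)_\mu$. Define $j_\mu(E)=\im[\hat f_\mu^*(G\hat f)_\mu]$. By Parseval's identity,
\begin{equation}
I_\mu\equiv\frac1\pi\int j_\mu\,dE=-\int_0^\infty e^{-2\eta\tau}\dot n_\mu\,d\tau.
\end{equation}
Integrate by parts, using $n_a(0)=1$, $n_b(0)=0$, and $n_b=F_c$ after time $T$. This gives $I_a\leq1$ and $I_b\leq-q$, where $q=F_ce^{-2\eta T}$. Also $j_a+j_b=\hat f^\dagger\Gamma\hat f$, so $I_a+I_b>0$. Hence $(I_a-I_b)/(I_a+I_b)\geq(1+q)/(1-q)$, and at some energy with $\hat f\neq0$,
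\begin{equation}
\frac{j_a-j_b}{j_a+j_b}\geq\frac{1+q}{1-q}.
\label{eq:ratio}
\end{equation}
The numerator is $\hat f^\dagger D\hat f$, where
\begin{equation}
D=\begin{pmatrix}\Gamma_{aa}&-i\re G_{ab}\\ i\re G_{ab}&-\Gamma_{bb}\end{pmatrix}.
\end{equation}
Direct expansion gives $\det(D-\lambda\Gamma)=(\lambda^2-1-K^2)\det\Gamma$. The left side of Eq.~(\ref{eq:ratio}) is therefore at most $\sqrt{1+K^2}$. Rearranging gives $1/K\leq(1-q)/(2\sqrt q)$, which is the claim. \hfill$\square$

\subsection{Static impurities on an arbitrary network}

\begin{lemma}
\label{lem:suf}
If $K=K(E+i\eta)>0$, there are real parameters in Eq.~(\ref{eq:H}) for which $1-F(t)\leq16/K$ at $t=\pi/(2\eta)$.
\end{lemma}

\emph{Proof.} We first use $V$ to make $G_{ab}$ real without changing $K$. Let $H_V=H_0+V(|a\rangle\langle a|+|b\rangle\langle b|)$, and mark its Green's matrix with a tilde. The resolvent identity gives $\tilde G=(1+VG)^{-1}G$. With $\Delta=\det(1+VG)$, it follows that
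\begin{gather}
\tilde G_{ab}=G_{ab}/\Delta,\nonumber\\
\tilde\Gamma=(1+VG)^{-1}\Gamma(1+VG^\dagger)^{-1}.
\end{gather}
Thus $\det\tilde\Gamma=\det\Gamma/|\Delta|^2$, and $K$ is independent of $V$.

Because $\Gamma$ is positive definite, the eigenvalues $g_1$ and $g_2$ of $G$ have positive imaginary parts. So $\Delta=(1+Vg_1)(1+Vg_2)$ never vanishes, and its argument increases by $2\pi$ as $V$ runs over the real line. Choose a finite $V$ for which $\tilde G_{ab}$ is real. Then $\tilde\Gamma$ is diagonal, and $K^2=\tilde G_{ab}^2/(\tilde\Gamma_{aa}\tilde\Gamma_{bb})$.

Now set
\begin{equation}
w_\mu^2=\frac{\eta}{K\tilde\Gamma_{\mu\mu}},\qquad h_\mu=E+w_\mu^2\re\tilde G_{\mu\mu},
\label{eq:general}
\end{equation}
with signs such that $w_aw_b\tilde G_{ab}=\eta$. The impurities will exchange the excitation through a second-order coupling, as in Refs.~\cite{Wojcik2,Kay}. Working at complex energy removes the need for a gap.

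Define real vectors $\xi_\mu$ and $\zeta_\mu$ by
\begin{equation}
\xi_\mu+i\zeta_\mu=w_\mu(H_V-z)^{-1}|\mu\rangle.
\end{equation}
The Gram matrix of these two complex vectors is $w_\mu w_\nu\tilde\Gamma_{\mu\nu}/\eta$, so they are orthogonal with squared norm $1/K$. They satisfy $(H_V-E)\xi_\mu=w_\mu|\mu\rangle-\eta\zeta_\mu$. Together with Eq.~(\ref{eq:general}), this gives
\begin{equation}
(H-E)\big(|A\rangle-\xi_a\big)=\eta\big(\zeta_a-|B\rangle\big),
\end{equation}
and the same with the two ends exchanged.

Let $S_\pm=(|A\rangle\pm|B\rangle)/\sqrt2$, and define $\xi_\pm$ and $\zeta_\pm$ likewise. Then $\|\xi_\pm\|^2+\|\zeta_\pm\|^2=1/K$, and
\begin{equation}
(H-E\pm\eta)(S_\pm-\xi_\pm)=\eta(\zeta_\pm\mp\xi_\pm).
\end{equation}
Put $U_\pm=e^{-i(H-E\pm\eta)t}$ with $\eta t=\pi/2$. The inequality $\|(e^{-iOt}-1)v\|\leq t\|Ov\|$ for Hermitian $O$ gives
\begin{align}
\|(U_\pm-1)S_\pm\|&\leq\left(2+\frac\pi2\right)\|\xi_\pm\|+\frac\pi2\|\zeta_\pm\|\nonumber\\
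&\leq4/\sqrt K,
\end{align}
where the last step is the Cauchy--Schwarz inequality. Hence $\re\langle S_\pm|U_\pm|S_\pm\rangle\geq1-8/K$. Since $e^{-iHt}$ is a symmetric matrix, the average of these two matrix elements is $-ie^{iEt}\langle B|e^{-iHt}|A\rangle$. Thus $\sqrt F\geq1-8/K$, and $1-F\leq16/K$. \hfill$\square$

Theorem~\ref{thm:network} follows by applying Lemma~\ref{lem:nec} with $\eta=\pi/(2t)$, and then Lemma~\ref{lem:suf} at the resulting energy. One need not know the controlled protocol to design the impurities, since it suffices to maximize $K$ over $E$.

\section{Lattice Results}
\label{sec:lattices}

This section proves Theorem~\ref{thm:lattice}. Implied constants may now depend on $d$. Put $M=L+1$, $\theta_j=\pi j/M$, and $\lambda_j=2\cos\theta_j$. The mode $\mathbf j\in\{1,\dots,L\}^d$ has energy and corner weight
\begin{equation}
E_{\mathbf j}=\sum_i\lambda_{j_i},\qquad p_{\mathbf j}=\prod_i\frac2M\sin^2\theta_{j_i}.
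\end{equation}
Its parity under inversion of the lattice is $(-1)^{\sum_i(j_i-1)}$. The eigenvalues $\Gamma_{aa}\pm\Gamma_{ab}$ of $\Gamma$ are
\begin{equation}
\Gamma_\pm=\sum_{\text{parity }\pm}\frac{2\eta\,p_{\mathbf j}}{(E_{\mathbf j}-E)^2+\eta^2}.
\end{equation}
If $\rho^2$ is the ratio of one to the other, then $|G_{ab}|\geq|\Gamma_{ab}|$ gives $K\geq(\rho-1/\rho)/2$. Lemma~\ref{lem:suf} then yields $1-F\leq33/\rho$, a bound that is trivial unless $\rho>33$.

Suppose that modes of one parity have total weight $\Omega$ at energy $E$. Let $\Sigma$ be the sum of $p_{\mathbf j}/(E_{\mathbf j}-E)^2$ over the opposite parity. Then $\rho^2\geq\Omega/(\eta^2\Sigma)$, so two impurities achieve
\begin{equation}
1-F(t)\leq\frac{33\pi}{2t}\sqrt{\frac\Sigma\Omega}.
\label{eq:criterion}
\end{equation}
No information about gaps between modes of equal parity is needed.

We also use the following bound for $j\neq j'$:
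\begin{align}
\frac{\sin\theta_j\sin\theta_{j'}}{(\lambda_j-\lambda_{j'})^2}
&\leq\frac1{16\sin^2[(\theta_j-\theta_{j'})/2]}\nonumber\\
&\leq\frac{M^2}{16(j-j')^2}.
\label{eq:trig}
\end{align}
It follows from the product formula for a difference of cosines and from $\sin\theta\sin\theta'\leq\sin^2[(\theta+\theta')/2]$.

\subsection{Upper bounds}

For $d=2$, take $E=0$. The modes $(j,M-j)$ all have zero energy and the same parity. Their weight is
\begin{equation}
\Omega=\frac4{M^2}\sum_j\sin^4\theta_j=\frac3{2M}.
\end{equation}
The mode $(j,M-j')$ has energy $\lambda_j-\lambda_{j'}$, and it has the opposite parity exactly when $j-j'$ is odd. By Eq.~(\ref{eq:trig}),
\begin{equation}
\Sigma\leq M\sum_{r\in2\mathbb Z+1}\frac1{4r^2}=\frac{\pi^2M}{16}.
\end{equation}
Equation~(\ref{eq:criterion}) gives $1-F\leq34M/t$.

For $d\geq3$, take $E$ to be the energy of the mode $(n,\dots,n)$ with $n=\lfloor\sqrt{M/(7d)}\rfloor$. Then $\Omega\gtrsim M^{-2d}$. Put $R=dn^2\leq M/7$ and $e_{\mathbf j}=M^2(2d-E_{\mathbf j})$. Elementary bounds on the cosine give
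\begin{equation}
0\leq\pi^2|\mathbf j|^2-e_{\mathbf j}\leq\frac{\pi^4|\mathbf j|^4}{12M^2},\qquad e_{\mathbf j}\geq4|\mathbf j|^2.
\end{equation}
For a mode of the opposite parity, $|\mathbf j|^2-R$ is odd. If $|\mathbf j|^2\leq5R$, the quartic correction is below $\pi^2/2$, so $|E_{\mathbf j}-E|\geq\pi^2/(2M^2)$. If $|\mathbf j|^2>5R$, then $|E_{\mathbf j}-E|\geq2|\mathbf j|^2/M^2$. Since $p_{\mathbf j}\lesssim M^{-3d}|\mathbf j|^{2d}$,
\begin{equation}
\Sigma\lesssim M^{4-3d}\Big(R^{3d/2}+\sum_{\mathbf j}|\mathbf j|^{2d-4}\Big)\lesssim1.
\end{equation}
Equation~(\ref{eq:criterion}) gives $1-F\lesssim L^d/t$.

\subsection{Lower bound}

Let $\mathcal X$ be the operator of lattice distance from $a$, extended by $0$ on $\mathcal A$ and by $d(L-1)$ on $\mathcal B$. It commutes with the controls, and $\|[H_0,\mathcal X]\|\leq2d$. Hence $T\geq F_c(L-1)/2$, which proves Eq.~(\ref{eq:lower}) for $d=2$.

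For $d\geq3$, set $\eta=\Lambda L^{2/d-2}$, where $\Lambda\geq1$ is a large constant. The implied constants below do not depend on $\Lambda$, and $L$ is taken large in terms of $\Lambda$. We will show that
\begin{equation}
|G_{ab}|\leq\Gamma_{aa}/3\quad\text{for every real }E.
\label{eq:goal}
\end{equation}
As $\Gamma_{aa}=\Gamma_{bb}$, this implies $K\leq1/\sqrt8$. Since $\sqrt8>\sinh(1+\frac12\ln2)$, Lemma~\ref{lem:nec} then forces $T>1/\eta$, as required.

The lattice is bipartite, so it suffices to treat $E\geq0$. For $E\geq4d$, the Neumann series gives $|G_{ab}|\lesssim2^{-L}|z|^{-2}$, while $\Gamma_{aa}\geq\eta/(4|z|^2)$. This proves Eq.~(\ref{eq:goal}) in that range. For $0\leq E\leq4d$, define $k>0$ by
\begin{equation}
k^2=\max\left\{\eta^{2/(3d-2)},\ \min\{1,2d-E\}\right\}.
\end{equation}
Then $L^{-1/5}\leq k\leq1$, $\eta\leq k^{3d-2}$, and $(2d-E)/k^2\leq2d$.

Let $G_\infty$ be the corner Green's function of the infinite orthant. We claim that
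\begin{equation}
\im G_\infty\gtrsim k^{3d-2}.
\label{eq:dos}
\end{equation}
If $k^{3d-2}=\eta$, this follows because the spectrum is bounded. Otherwise $2d-E\geq k^2$. The spectral density is the $d$-fold convolution of $\sqrt{4-\lambda^2}/(2\pi)$. At an energy $E'$ with $v=2d-|E'|>0$, restrict $d-1$ of the variables to lie within $v/(2d^2)$ of $E'/d$. All $d$ factors are then $\gtrsim\sqrt v$, so the density is $\gtrsim v^{3d/2-1}$. Integrating over $E-\eta\leq E'\leq E$ gives Eq.~(\ref{eq:dos}).

To compare $G$ with $G_\infty$, write
\begin{equation}
(H_0-z)^{-1}=-\int_{\mathcal C}e^{y(H_0-z)}\,dy.
\end{equation}
The contour $\mathcal C$ runs along the real axis from $0$ to $k^{-2}$, and then along $y=k^{-2}-i\tau$ for $\tau\geq0$. Matrix elements of $e^{yH_0}$ are products of $d$ one-dimensional factors.

On the part of $\mathcal C$ before $\tau=L/10$, we have $|y|\leq L/9$ and $|e^{-yz}|\leq1$. The end-to-end factor involves only Taylor terms of order at least $L-1$. So does the difference between the return factors of the finite and half-infinite chains. Both are bounded by $2\sum_{r\geq L-1}(2|y|)^r/r!$, which is exponentially small in $L$. Every factor is at most $e^{2/k^2}\leq\exp(2L^{2/5})$. This part of $\mathcal C$ therefore contributes $o(\eta)$ to both $G_{ab}$ and $G_{aa}-G_\infty$.

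For $\tau\geq L/10$, the integrands for $G_{aa}$ and $G_{ab}$ are bounded by $e^{2d}e^{-\eta\tau}|u(\tau)|^d$, where
\begin{gather}
u(\tau)=\frac2M\sum_{j=1}^L(\pm1)^jg(\theta_j)e^{-i\tau\lambda_j},\nonumber\\
g(\theta)=\sin^2\theta\;e^{-2(1-\cos\theta)/k^2}.
\end{gather}
For the orthant, $u$ is replaced by the Fourier transform of $\sqrt{4-\lambda^2}\,e^{(\lambda-2)/k^2}/(2\pi)$. This function is unimodal and bounded by one, so its transform is $O(1/\tau)$. The tail of $G_\infty$ is thus $O(L^{1-d})=o(\eta)$. For the finite lattice we combine a pointwise bound on $u$ with a mean-square bound.

Van der Corput's estimate (Ref.~\cite{Titchmarsh}, Theorem~5.9) states that if $\phi$ is real and $|\phi''|\asymp\kappa$ on an interval of length $r\geq1$, then the sum of $e^{i\phi(j)}$ over its integers is $O(r\kappa^{1/2}+\kappa^{-1/2})$. We apply it to
\begin{equation}
S(\theta)=\sum_{\theta_j\leq\theta}(\pm1)^je^{-i\tau\lambda_j},
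\end{equation}
for which $|\phi''(j)|\asymp\tau|\cos\theta_j|/M^2$. For $\theta\leq\pi/3$ it gives $|S|\lesssim\theta\sqrt\tau+M/\sqrt\tau$. For larger $\theta$, split the sum into dyadic ranges $|\theta_j-\pi/2|\asymp v$ with $v\geq\max\{\tau^{-1/3},1/M\}$. Each range contributes $O(v^{3/2}\sqrt\tau+M/\sqrt{\tau v})$, and $O(1+M\tau^{-1/3})$ terms are left over. For all $\theta$, therefore,
\begin{equation}
|S(\theta)|\lesssim\theta\sqrt\tau+\theta M\tau^{-1/3}+M\tau^{-1/2}.
\end{equation}
We have $\int_0^\pi|g'|\,d\theta\lesssim k^2$ and $\int_0^\pi\theta|g'|\,d\theta\lesssim k^3$. Summation by parts then gives, for $\tau\geq L/10$,
\begin{equation}
|u(\tau)|\lesssim k^3\left(\frac{\sqrt\tau}{L}+L^{-1/3}+\frac1{k\sqrt L}\right).
\label{eq:pointwise}
\end{equation}

For the mean square, expand $|u|^2$ and use Eq.~(\ref{eq:trig}) on the off-diagonal terms. With $\gamma_j=g(\theta_j)/\sin\theta_j$,
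\begin{align}
&\int_{-\infty}^\infty e^{-\eta|\tau|/2}|u|^2d\tau\nonumber\\
&\qquad\lesssim\frac1{\eta M^2}\sum_jg(\theta_j)^2+\eta\sum_{j\neq j'}\frac{\gamma_j\gamma_{j'}}{(j-j')^2}\nonumber\\
&\qquad\lesssim\frac{k^5}{\eta L}+\eta Lk^3\lesssim\frac{k^5}{\eta L}.
\label{eq:meansq}
\end{align}
Here we used $\sum_j g(\theta_j)^2\lesssim Lk^5$, $\sum_j\gamma_j^2\lesssim Lk^3$, and $\eta L\leq k$.

Now bound $e^{-\eta\tau/2}|u|^{d-2}$ by Eq.~(\ref{eq:pointwise}), noting that $\eta^{-1/2}/L$ and $L^{-1/3}$ are both at most $L^{-1/d}$. With Eq.~(\ref{eq:meansq}), this gives
\begin{align}
&\int_{L/10}^\infty e^{-\eta\tau}|u|^d\,d\tau\nonumber\\
&\qquad\lesssim\frac{k^{3d-2}}{\Lambda}\left[k\left(1+k^{-1}L^{1/d-1/2}\right)^{d-2}\right].
\end{align}
The square bracket is at most $2$ for $d=3$. For $d\geq4$ it is at most $2^{d-2}$, because $k\geq L^{-1/5}$. Collecting the estimates and using Eq.~(\ref{eq:dos}),
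\begin{equation}
|G_{ab}|+|G_{aa}-G_\infty|\lesssim\Lambda^{-1}\im G_\infty.
\end{equation}
For sufficiently large $\Lambda$ this implies Eq.~(\ref{eq:goal}), and Theorem~\ref{thm:lattice} is proved.

\section{Discussion and Conclusions}
\label{sec:conclusions}

We have proved that two static impurities transfer a qubit across a uniform chain with error $O(1/N)$ in time $O(N^{7/6})$, and with any larger error $\epsilon$ in time $O(N\epsilon^{-1/6})$. On every network with real couplings, two impurities match time-dependent control of their contact sites in the sense of Eq.~(\ref{eq:sandwich}). On the square lattice the resulting time at fixed error is linear in the side length, which is the optimal order.

The gain over Ref.~\cite{Chen} uses a more flexible impurity. Each has three parameters rather than one, and the qubit is stored on the impurities rather than on the chain endpoints. In Theorem~\ref{thm:chain} the largest parameter is $|V|\asymp N^{1/2}\epsilon^{-1/6}$. At fixed error this has the same order as the coupling in Ref.~\cite{Chen}, and at error $1/N$ it is of order $N^{2/3}$. The parameters must be tuned to the host, so Theorem~\ref{thm:network} covers known static disorder but makes no claim about unknown noise. The comparison with controlled protocols, and the lower bound on lattices, concern the single-excitation sector and control at the two contacts.

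Several exponents remain open. We have not shown that $\epsilon^{-1/6}$ is optimal for two impurities on a chain, or that the factor $1/\epsilon$ in Eq.~(\ref{eq:sandwich}) is necessary. On the cubic lattice the optimal time at small fixed error lies between $L^{4/3}$ and $L^3$. By Lemmas~\ref{lem:nec} and~\ref{lem:suf}, closing this last gap reduces to estimating the explicit function $K(z)$.

\begin{thebibliography}{99}

\bibitem{Bose} S. Bose, Phys. Rev. Lett. \textbf{91}, 207901 (2003).

\bibitem{Christandl} M. Christandl, N. Datta, A. Ekert, and A. J. Landahl, Phys. Rev. Lett. \textbf{92}, 187902 (2004).

\bibitem{Godsil} C. Godsil, S. Kirkland, S. Severini, and J. Smith, Phys. Rev. Lett. \textbf{109}, 050502 (2012).

\bibitem{Banchi} L. Banchi, T. J. G. Apollaro, A. Cuccoli, R. Vaia, and P. Verrucchi, New J. Phys. \textbf{13}, 123006 (2011).

\bibitem{Apollaro} T. J. G. Apollaro, L. Banchi, A. Cuccoli, R. Vaia, and P. Verrucchi, Phys. Rev. A \textbf{85}, 052319 (2012).

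\bibitem{Wojcik1} A. W\'ojcik \emph{et al.}, Phys. Rev. A \textbf{72}, 034303 (2005).

\bibitem{Yao} N. Y. Yao \emph{et al.}, Phys. Rev. Lett. \textbf{106}, 040505 (2011).

\bibitem{Chen} X. Chen, R. Mereau, and D. L. Feder, Phys. Rev. A \textbf{93}, 012343 (2016); arXiv:1511.00038.

\bibitem{Lippner} G. Lippner and Y. Shi, \emph{Fast state transfer via loop weights}, arXiv:2601.20237.

\bibitem{Lorenzo} S. Lorenzo, T. J. G. Apollaro, A. Sindona, and F. Plastina, Phys. Rev. A \textbf{87}, 042313 (2013).

\bibitem{Kay} A. Kay and C. Tamon, \emph{The strength of weak coupling}, arXiv:2512.08141.

\bibitem{Yuan} D. Yuan, C. Yin, T. C. Mooney, C. L. Baldwin, A. M. Childs, and A. V. Gorshkov, \emph{Time independence does not limit information flow. I. The free-particle case}, arXiv:2505.18249.

\bibitem{Lorenz} P. Lorenz and J. Stolze, \emph{Transferring entangled states through spin chains by boundary-state multiplets}, arXiv:1408.7017.

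\bibitem{Ohira} T. Ohira, \emph{Unified formula on maximum available efficiency for RF power transfer systems}, IEICE Tech. Rep. WPT2014-5 (2014).

\bibitem{Wojcik2} A. W\'ojcik \emph{et al.}, Phys. Rev. A \textbf{75}, 022330 (2007).

\bibitem{Titchmarsh} E. C. Titchmarsh, \emph{The Theory of the Riemann Zeta-Function}, 2nd ed. (Oxford University Press, Oxford, 1986).

\end{thebibliography}

\end{document}
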